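\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\step}[2]{(#1)${}\Rightarrow{}$(#2)}

\begin{document}

\title{Colon ideals and localizations of polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bandari and Herzog which characterizes polymatroidal ideals by their colon ideals. The proof starts from the definition and uses neither the symmetric nor the dual exchange property. As an application we prove their conjecture that the polymatroidal ideals are the only monomial ideals whose monomial localizations all have a linear resolution.
\end{abstract}

\maketitle

\section*{Introduction}

Polymatroidal ideals are defined by a combinatorial condition with strong homological consequences: they have linear quotients \cite[Lemma 1.3]{HT}, and they are closed under products \cite[Theorem 5.3]{CH}, so that their powers have linear resolutions. To state the condition, write $u(i)$ for the exponent of $x_i$ in a monomial $u\in S=K[x_1,\ldots,x_n]$, and $G(I)$ for the set of minimal monomial generators of a monomial ideal $I$. Then $I$ is \emph{polymatroidal} if it is generated in a single degree and has the \emph{exchange property}: whenever $v,w\in G(I)$ and $v(i)>w(i)$, there is an index $j$ with $v(j)<w(j)$ and $x_jv/x_i\in G(I)$.

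Bandari and Herzog \cite[Theorem 1.1]{BH} showed that this class can be recognized from the colon ideals $I:u$, where $u$ runs through all monomials. The substantial part of their proof is that $I:u$ is polymatroidal if $I$ is. They reduce to $u=x_i$, split the ideal as $I=I_0+x_iJ$, prove that $I_0\subseteq J$, and then check the exchange property for $J$ case by case. The inclusion rests on the symmetric exchange theorem, which Herzog and Hibi \cite[Theorem 4.1]{HH} derive from the theory of integral polymatroids and their rank functions. Ficarra \cite{F} carries out a similar splitting for componentwise polymatroidal ideals. He uses the weaker dual exchange property, which also requires a separate proof, see \cite{HH2} and \cite[Proposition 1.5]{BQ}.

In Section~\ref{colon} we prove the full theorem without the reduction to a variable, the splitting, the case distinction, or any auxiliary exchange theorem. The point is to aim at the weakest of the conditions in the theorem, namely that every $I:u$ is generated in a single degree. This condition follows from one exchange applied to a suitably chosen generator, and it passes to colon ideals for free, because $(I:u):u'=I:uu'$.

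The choice of that generator is modelled on the classical derivation of the independence axioms of a matroid from basis exchange \cite[Section 1.2]{O}; for discrete polymatroids compare \cite[Theorem 2.3 and Lemma 3.2]{HH}. Indeed, since $u(I:u)=I\cap(u)$, the single degree condition is the mirror image of the polymatroid axiom that all maximal independent vectors below a given vector have the same sum of coordinates. The way back to the exchange property is the argument of \cite{BH} in shortened form. The two steps concerning linear quotients are those of \cite[Lemma 1.3]{HT} and \cite[Lemma 4.1]{CH}. We include all of these, so that the only outside tools are the Koszul complex and the long exact sequence of $\Tor$.

Section~\ref{local} deals with monomial localizations, which are particular colon ideals. Those of a polymatroidal ideal are polymatroidal \cite[Corollary 3.2]{HRV} and hence have linear resolutions. Bandari and Herzog conjectured that the latter property characterizes polymatroidal ideals \cite[Conjecture 2.9]{BH}. They confirmed this in several cases, among them squarefree ideals, ideals generated in degree $2$, and ideals in three variables. Mafi and Naderi \cite{MN} added ideals in four variables, ideals of height $n-1$, and ideals containing pure powers of $n-3$ variables. We are not aware of an earlier proof of the general case. In Theorem~\ref{conjecture} we prove it, again by working with the single degree condition instead of the exchange property.

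\section{A characterization of polymatroidal ideals by colon ideals}
\label{colon}

Throughout, $K$ is a field and $S=K[x_1,\ldots,x_n]$. We leave aside the zero ideal, for which all our statements are trivial, and we regard $S$ as an ideal generated in degree $0$. For monomials $u,v$ we put $v:u=v/\gcd(u,v)$. The exponent of $x_i$ in $v:u$ is $\max\{v(i)-u(i),0\}$, and the ideal $I:u$ is generated by the monomials $v:u$ with $v\in G(I)$.

For distinct monomials of equal degree, $w>v$ in the reverse lexicographic order if $w(i)<v(i)$ for the last index $i$ at which they differ. An ideal with minimal generators $v_1>\cdots>v_m$ has \emph{linear quotients} in this order if $(v_1,\ldots,v_{k-1}):v_k$ is generated by variables for $k=2,\ldots,m$. A graded module $M$ has a \emph{$d$-linear resolution} if $\Tor_i^S(M,K)$ is concentrated in degree $d+i$ for every $i$.

\begin{Theorem}[Bandari--Herzog]
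\label{main}
For a monomial ideal $I\subseteq S$ the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is polymatroidal.
\item[(b)] For every monomial $u$, the ideal $I:u$ is polymatroidal.
\item[(c)] For every monomial $u$, the ideal $I:u$ is generated in a single degree and has linear quotients in the reverse lexicographic order.
\item[(d)] For every monomial $u$, the ideal $I:u$ has a linear resolution.
\item[(e)] For every monomial $u$, the ideal $I:u$ is generated in a single degree.
\end{enumerate}
\end{Theorem}

\begin{proof}
\step{a}{e}: Let $\delta$ be the least degree of a monomial in $I:u$, and let $v\in G(I)$. Among all $w\in G(I)$ with $\deg(w:u)=\delta$, choose one for which $\deg(w:v)$ is smallest. It suffices to show that $w:u$ divides $v:u$, since then $I:u$ is generated in degree $\delta$.

If it does not, then $w(i)>\max\{u(i),v(i)\}$ for some $i$. The exchange property gives an index $j$ with $w(j)<v(j)$ and $w'=x_jw/x_i\in G(I)$. Dividing $w$ by $x_i$ lowers both $\deg(w:u)$ and $\deg(w:v)$ by one. Multiplying by $x_j$ then raises the first by at most one and, since $w(j)<v(j)$, leaves the second unchanged. Thus $\deg(w':u)\leq\delta$ and $\deg(w':v)<\deg(w:v)$, contrary to the choice of $\delta$ and $w$.

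\step{e}{a}: The ideal $I=I:1$ is generated in a single degree. Let $v,w\in G(I)$ with $v(i)>w(i)$, and put $u=v/x_i$. The ideal $I:u$ contains $x_i$ but not $1$, so by (e) it is generated by variables. One of them, say $x_j$, divides $w:u$. This means that $x_ju\in I$ and $w(j)>u(j)$. As $w(i)\leq u(i)$, we have $j\neq i$. Hence $w(j)>v(j)$, and $x_jv/x_i\in G(I)$ for degree reasons.

\step{e}{b}: Since $(I:u):u'=I:uu'$, the ideal $I:u$ again satisfies (e). By the previous step it is polymatroidal.

\step{b}{c}: Let $v_1>\cdots>v_m$ be the minimal generators of $I:u$, and let $l<k$. At the last index $i$ where $v_k$ and $v_l$ differ we have $v_k(i)>v_l(i)$. So there is $j$ with $v_k(j)<v_l(j)$ and $x_jv_k/x_i\in G(I:u)$. Necessarily $j<i$, whence $x_jv_k/x_i>v_k$. Thus the generator $v_l:v_k$ of $(v_1,\ldots,v_{k-1}):v_k$ is divisible by the variable $x_j$, which lies in this ideal.

\step{c}{d}: Let $v_1>\cdots>v_m$ be the minimal generators of $I:u$, of degree $d$, and put $J_k=(v_1,\ldots,v_k)$ and $J_0=0$. Each module $J_k/J_{k-1}\cong (S/(J_{k-1}:v_k))(-d)$ has a $d$-linear resolution, namely the shifted Koszul complex on a possibly empty set of variables. By the long exact sequence of $\Tor$, so has $J_m=I:u$.

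\step{d}{e}: This is part of the definition of a linear resolution.
\end{proof}

\section{Ideals whose monomial localizations have a linear resolution}
\label{local}

For $C\subseteq\{1,\ldots,n\}$ let $P_C$ be the prime ideal generated by the $x_i$ with $i\notin C$. The \emph{monomial localization} $I(P_C)\subseteq K[x_i: i\notin C]$ arises from $I$ by setting $x_i=1$ for $i\in C$. Its extension to $S$ has the same minimal generators and equals $I:(\prod_{i\in C}x_i)^N$ for large $N$. We abbreviate
\[
I_k=I(P_{\{k\}})S=I:x_k^\infty .
\]

Condition (e) of Theorem~\ref{main} cannot be tested on localizations alone, as the ideal $I=(x_1^2,x_1x_2,x_2x_3,x_3^2)$ from \cite[Section 2]{BH} shows. Here $I_1=I_3=S$ and $I_2=(x_1,x_3)$, while $I:x_1=(x_1,x_2,x_3^2)$. Note that $x_1x_3$ lies in every $I_k$ but not in $I$. The next lemma says that a linear resolution rules this out. It is standard, and is also used in \cite[Proposition 2.11]{BH} and \cite{MN}. In the lemma and the proposition after it we assume $n\geq1$.

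\begin{Lemma}
\label{saturation}
Let $I$ be a monomial ideal with a $d$-linear resolution. If a monomial $w$ of degree at least $d$ lies in $I_k$ for all $k$, then $w\in I$.
\end{Lemma}

\begin{proof}
Suppose that $w\notin I$. Only finitely many monomial multiples of $w$ lie outside $I$, and one of largest degree gives a nonzero element of the socle $\Soc(S/I)$ of degree at least $d$. But the Koszul complex on $x_1,\ldots,x_n$ yields
\[
\Soc(S/I)(-n)\cong\Tor_n^S(S/I,K)\cong\Tor_{n-1}^S(I,K),
\]
so the socle is concentrated in degree $d-1$, a contradiction.
\end{proof}

Bandari and Herzog observed that their conjecture amounts to the following statement.

\begin{Proposition}
\label{gluing}
Let $I$ be a monomial ideal with a linear resolution. If $I_1,\ldots,I_n$ are polymatroidal, then so is $I$.
\end{Proposition}

\begin{proof}
We verify condition (e) of Theorem~\ref{main}. Let $I$ be generated in degree $d$, let $u$ be a monomial, and let $v\in G(I:u)$. We must show that $I:u$ contains no monomial of degree less than $\deg(v)$. This is clear if $\deg(uv)=d$, so assume that $\deg(uv)>d$. Then $uv/x_i\in I$ for some variable $x_i$ dividing $uv$. Since $v$ is a minimal generator of $I:u$, the variable $x_i$ does not divide $v$, and so it divides $u$.

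We claim that $v$ remains a minimal generator of the ideal $I_i:u\supseteq I:u$. This will finish the proof, because $I_i:u$ is generated in a single degree by Theorem~\ref{main}.

Suppose to the contrary that $v/x_j\in I_i:u$ for some $x_j$ dividing $v$, and put $w=(u/x_i)(v/x_j)$. Then
\[
x_jw=uv/x_i\in I\qquad\text{and}\qquad x_iw=u(v/x_j)\in I_i .
\]
Hence $I:w$ contains $x_j$ and a power of $x_i$, and so does $I_k:w$ for every $k$. By Theorem~\ref{main} the ideal $I_k:w$ is generated in a single degree. As it contains $x_j$, it either equals $S$ or is generated by variables. As it contains a power of $x_i$, it therefore contains $x_i$. Thus $x_iw\in I_k$ for all $k$. Since $\deg(x_iw)=\deg(uv)-1\geq d$, Lemma~\ref{saturation} gives $u(v/x_j)=x_iw\in I$. This contradicts $v\in G(I:u)$.
\end{proof}

\begin{Theorem}
\label{conjecture}
For a monomial ideal $I\subseteq S$ the following are equivalent:
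\begin{enumerate}
\item[(a)] $I$ is polymatroidal.
\item[(b)] Every monomial localization of $I$ is polymatroidal.
\item[(c)] Every monomial localization of $I$ is generated in a single degree and has linear quotients in the reverse lexicographic order.
\item[(d)] Every monomial localization of $I$ has a linear resolution.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implications (a)${}\Rightarrow{}$(b)${}\Rightarrow{}$(c)${}\Rightarrow{}$(d) follow from Theorem~\ref{main} and its proof, since $I(P_C)$ has the same minimal generators as a colon ideal $I:u$.

\step{d}{a}: We use induction on $n$. If $n\leq1$, then $I$ is principal and hence polymatroidal. Let $n>1$. The monomial localizations of $I(P_{\{k\}})$ are the ideals $I(P_C)$ with $k\in C$. By induction $I(P_{\{k\}})$ is polymatroidal, and therefore so is $I_k$, for every $k$. Moreover $I=I(P_\emptyset)$ has a linear resolution. Now Proposition~\ref{gluing} shows that $I$ is polymatroidal.
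\end{proof}

\end{document}
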